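# The Galois connection between logics and doctrines from one comparison map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Liberti, Tarantino and Ye constructed a Galois connection between bounded fragments of geometric logic and bounded doctrines. We give a short direct proof. One side of the connection asks that certain right Kan extensions be preserved, and the other that certain left Kan extensions be preserved. We show that the two conditions have the same comparison map. The argument makes no size assumption, so the connection holds between all logics and all doctrines.

## 1. Introduction

### Previous results

Di Liberti and Ye [1] defined a *logic* to be a class $\mathcal H$ of geometric morphisms, and associated to it a doctrine $\mathsf T^{\mathcal H}$. Di Liberti, Tarantino and Ye [3] associated a logic $\mathcal H_{\mathsf T}$ to each doctrine $\mathsf T$. Their main theorem [3, Theorem 2.3.10] says that these constructions form a Galois connection between *bounded* logics and *bounded* doctrines.

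Theirs is the only proof I know. It has four stages.

1. Doctrines are extended to large categories and identified with the lex-colimit completions of Garner and Lack [6]. This is used to show that the relevant left Kan extensions are pointwise [3, 1.2.3–1.2.5, 1.2.9].
2. A base-change theorem for algebras is proved using relative adjoints [3, 1.2.14–1.2.17].
3. The class $\mathcal H_{\mathsf T}$ is characterised using factorisations through an embedding $\mathsf{Psh}(C)\hookrightarrow\mathsf{Psh}(\mathsf TC)$ [3, 2.2.4–2.2.5]. This requires $\mathsf TC$ to be small.
4. The unit and counit are constructed separately and combined with base change [3, 2.3.5–2.3.10].

### What is new

We replace all four stages by one observation: a single natural transformation is the comparison map both for the condition defining $\mathsf T^{\mathcal H}$ and for the condition defining $\mathcal H_{\mathsf T}$. This proves both directions of the adjunction at once. It also removes the boundedness hypotheses.

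The proof is in §3. It uses only Diaconescu's theorem and the fact that every presheaf is a colimit of representables.

The statement presupposes that $\mathsf T^{\mathcal H}$ is a doctrine, which [3] quotes from [1], and that topoi are algebras for every doctrine. We verify both facts in §4, so no result of [1], [2] or [3] is assumed.

The two lemmas in §3 are elementary and essentially known. Lemma 1 is a standard property of presheaf categories. The computation of right Kan extensions in Lemma 2 goes back to Johnstone [7] and Di Liberti [4]; see [1, §1.3]. Di Liberti and Ye used it in [2, §4.1] to express membership of $\mathsf T^{\mathcal H}$ in terms of colimits of representables.

## 2. Definitions and statement

We use the definitions of [3].

*Lex* means finitely complete, or finite-limit-preserving. The 2-category of locally small lex categories is $\mathsf{LEX}$, and $\mathsf{Lex}$ is its full sub-2-category of small ones. *Small* means essentially small. The letters $B,C,D$ denote small lex categories, and $y\colon C\to PC=\mathsf{Psh}(C)$ is the Yoneda embedding.

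Topoi are Grothendieck topoi. A 2-cell $g\Rightarrow h$ in $\mathsf{Topoi}$ is a natural transformation $g^*\Rightarrow h^*$. A Kan extension is a pair consisting of a 1-cell and a universal 2-cell. A 1-cell *preserves* it if the whiskered pair is again universal.

We use Diaconescu's theorem [8, B3.2.7] in the following form.

> **(D)** For every topos $\mathcal E$, the functor $x\mapsto x^*y$ is an equivalence $\mathsf{Topoi}(\mathcal E,PC)\simeq\mathsf{LEX}(C,\mathcal E)$.

When $C$ is the free lex category on one object, $PC$ is the object classifier $\mathsf{Set}[\mathbb O]$, and (D) reads $\mathsf{Topoi}(\mathcal E,\mathsf{Set}[\mathbb O])\simeq\mathcal E$. We identify an object $X\in\mathcal E$ with its classifying morphism. A composite $Xg$ is then identified with $g^*X$.

**Logics.** A *logic* $\mathcal H$ is a class of geometric morphisms. A topos $\mathcal Z$ is *$\mathcal H$-injective* if the right Kan extension $\operatorname{ran}_f x$ exists in $\mathsf{Topoi}$ for every $f\colon\mathcal E\to\mathcal F$ in $\mathcal H$ and every $x\colon\mathcal E\to\mathcal Z$. In that case $\mathsf{Syn}^{\mathcal H}(\mathcal Z)\subseteq\mathcal Z$ is the full subcategory of those $X\colon\mathcal Z\to\mathsf{Set}[\mathbb O]$ that preserve all these extensions. The topoi $PC$ are always $\mathcal H$-injective (Lemma 2), and one sets
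$$\mathsf T^{\mathcal H}C=\mathsf{Syn}^{\mathcal H}(PC).$$

**Doctrines.** A *doctrine* $\mathsf T$ is a lax-idempotent relative pseudomonad over $\mathsf{Lex}\hookrightarrow\mathsf{LEX}$ such that:

- each $\mathsf TC$ is a full replete subcategory of $PC$, and the inclusions are lex and pseudonatural in $C$;
- the unit $\eta\colon C\to\mathsf TC$ is the corestriction of $y$.

The pseudomonad axioms are recalled in §4 and play no part in §3. We write $\mathsf T\subseteq\mathsf T'$ if $\mathsf TC\subseteq\mathsf T'C$ for all $C$.

The logic $\mathcal H_{\mathsf T}$ consists of those $f\colon\mathcal E\to\mathcal F$ for which $f_*$ is a morphism of $\mathsf T$-algebras. By definition [3, 1.2.7], this means that for every $C$ and every lex $G\colon C\to\mathcal E$, the functor $f_*$ preserves the left Kan extension $\operatorname{lan}_\eta G\colon\mathsf TC\to\mathcal E$ in $\mathsf{LEX}$.

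**Boundedness.** A logic $\mathcal H$ is *bounded* if $\mathsf{Syn}^{\mathcal H}(\mathcal Z)$ is small for every $\mathcal H$-injective $\mathcal Z$. A doctrine $\mathsf T$ is *bounded* if every $\mathsf TC$ is small and $\mathcal H_{\mathsf T}$ is bounded.

> **Theorem.** For every logic $\mathcal H$ and every doctrine $\mathsf T$,
> $$\mathsf T\subseteq\mathsf T^{\mathcal H}\iff\mathcal H\subseteq\mathcal H_{\mathsf T}.\tag{$*$}$$
> Moreover, both constructions preserve boundedness. Thus there is an adjunction $\mathcal H_-\dashv\mathsf T^-$ between the posets $\mathsf{Doc}$ and $\mathsf{Log}^{\mathrm{op}}$, and it restricts to an adjunction between $\mathsf{Doc}_{\mathrm{bnd}}$ and $\mathsf{Log}_{\mathrm{bnd}}^{\mathrm{op}}$.

The restricted adjunction is [3, Theorem 2.3.10].

## 3. The proof

**Lemma 1.** *Let $A\subseteq PC$ be a full subcategory that contains the representables and is closed under finite limits. Let $\eta\colon C\to A$ be the corestriction of $y$. If $L\colon PC\to\mathcal E$ is lex and cocontinuous, then $(L|_A,\mathrm{id})$ is a left Kan extension of $Ly$ along $\eta$ in $\mathsf{LEX}$.*

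*Proof.* Let $K\colon A\to\mathcal E$ be lex and let $\alpha\colon Ly\Rightarrow K\eta$. Any extension $\bar\alpha\colon L|_A\Rightarrow K$ of $\alpha$ must satisfy
$$\bar\alpha_X\circ La=Ka\circ\alpha_c\qquad\text{for all }X\in A\text{ and }a\colon yc\to X.$$
For fixed $X$, the maps $La$ form a colimit cocone and the right-hand sides form a cocone. So these equations define a unique $\bar\alpha_X$. Naturality in $X$ follows by precomposing with each $La$, and taking $a=\mathrm{id}$ gives $\bar\alpha\eta=\alpha$. ∎

**Lemma 2.** *Let $f\colon\mathcal E\to\mathcal F$ be a geometric morphism. Every morphism $\mathcal E\to PD$ has a right Kan extension along $f$.*

*Further, let $x\colon\mathcal E\to\mathcal Z$, $r\colon\mathcal F\to\mathcal Z$ and $\varepsilon\colon rf\Rightarrow x$ be given in $\mathsf{Topoi}$. Let*
$$\theta\colon r^*\Rightarrow f_*x^*$$
*be the transpose of $\varepsilon\colon f^*r^*\Rightarrow x^*$.*

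(a) *For $X\in\mathcal Z$, the pair $(Xr,X\varepsilon)$ is a right Kan extension of $Xx$ along $f$ if and only if $\theta_X$ is invertible.*

(b) *For $p\colon\mathcal Z\to PD$, the pair $(pr,p\varepsilon)$ is a right Kan extension of $px$ along $f$ if and only if $\theta p^*y$ is invertible.*

*Proof.* A right Kan extension along $f$ is a universal arrow from the functor $-\circ f$. By (D), for the targets $\mathsf{Set}[\mathbb O]$ and $PD$ this functor is, respectively,
$$f^*\colon\mathcal F\to\mathcal E\qquad\text{and}\qquad f^*\circ-\colon\mathsf{LEX}(D,\mathcal F)\to\mathsf{LEX}(D,\mathcal E).$$
These have right adjoints $f_*$ and $f_*\circ-$, the latter because $f_*$ is lex. Universal arrows from a left adjoint always exist, and they are exactly the arrows whose transposes are invertible. The transposes of $X\varepsilon$ and $p\varepsilon$ are $\theta_X$ and $\theta p^*y$. ∎

**Proof of the Theorem.** Fix geometric morphisms $f\colon\mathcal E\to\mathcal F$ and $x\colon\mathcal E\to PC$. Let $(r,\varepsilon)=\operatorname{ran}_fx$, and let $\theta\colon r^*\Rightarrow f_*x^*$ be the transpose of $\varepsilon$. By Lemma 2(b) with $p=\mathrm{id}$, the transformation $\theta y$ is invertible. We claim that the following are equivalent:

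1. every $X\in\mathsf TC$ preserves $\operatorname{ran}_fx$;
2. $\theta_X$ is invertible for every $X\in\mathsf TC$;
3. $f_*$ preserves $\operatorname{lan}_\eta(x^*y)$.

The equivalence of (1) and (2) is Lemma 2(a).

Write $|$ for restriction to $\mathsf TC$. By Lemma 1, $\operatorname{lan}_\eta(x^*y)$ is $(x^*|,\mathrm{id})$. So (3) says that $(f_*x^*|,\mathrm{id})$ is a left Kan extension of $f_*x^*y$. By Lemma 1 again, $(r^*|,(\theta y)^{-1})$ is a left Kan extension of this same functor. The comparison map from the latter pair to the former is $\theta|$, since $\theta y\circ(\theta y)^{-1}=\mathrm{id}$. Hence (3) holds if and only if $\theta|$ is invertible, which is (2).

Now quantify over all $f\in\mathcal H$, all $C$ and all $x$. Condition (1) becomes $\mathsf T\subseteq\mathsf T^{\mathcal H}$. By (D), every lex functor $C\to\mathcal E$ is isomorphic to some $x^*y$, so condition (3) becomes $\mathcal H\subseteq\mathcal H_{\mathsf T}$. This proves $(*)$.

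It remains to check boundedness. If $\mathsf T$ is bounded, then $\mathcal H_{\mathsf T}$ is bounded by definition. Suppose $\mathcal H$ is bounded, and put $\mathcal H'=\mathcal H_{\mathsf T^{\mathcal H}}$. Each $\mathsf T^{\mathcal H}C=\mathsf{Syn}^{\mathcal H}(PC)$ is small. By $(*)$ we have $\mathcal H\subseteq\mathcal H'$. So every $\mathcal H'$-injective $\mathcal Z$ is $\mathcal H$-injective, and $\mathsf{Syn}^{\mathcal H'}(\mathcal Z)\subseteq\mathsf{Syn}^{\mathcal H}(\mathcal Z)$ is small. Thus $\mathsf T^{\mathcal H}$ is bounded. ∎

## 4. The two constructions are well defined

We now check the two known facts presupposed by the statement. Their proofs use Lemmas 1 and 2 but not the Theorem.

We use the standard presentation of lax-idempotent relative pseudomonads by Kan extensions [5, §5], which builds on [9]. Over $\mathsf{Lex}\hookrightarrow\mathsf{LEX}$, such a pseudomonad amounts to a family of lex functors $\eta\colon C\to\mathsf TC$ satisfying the following conditions in $\mathsf{LEX}$.

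- **(K1)** Each lex $M\colon D\to\mathsf TC$ has a left Kan extension $M^\#\colon\mathsf TD\to\mathsf TC$ along $\eta$, with invertible unit.
- **(K2)** The pair $(\mathrm{id}_{\mathsf TC},\mathrm{id})$ is a left Kan extension of $\eta$ along $\eta$.
- **(K3)** For each lex $N\colon C\to\mathsf TB$, the functor $N^\#$ preserves the extensions in (K1).

Its action on a lex functor $u$ is $\mathsf Tu=(\eta u)^\#$. We write $u_!$ for $Pu$, the left adjoint of the restriction functor $u^*$.

**Proposition 3** ([1, §5.2]). *For every logic $\mathcal H$, $\mathsf T^{\mathcal H}$ is a doctrine.*

*Proof.* By Lemma 2(a), $\mathsf T^{\mathcal H}C$ consists of the objects at which all the transformations $\theta$ attached to the extensions $\operatorname{ran}_fx$, for $f\in\mathcal H$, are invertible. These are transformations between lex functors, and by Lemma 2(b) they are invertible on representables. So $\mathsf T^{\mathcal H}C$ is replete, is closed under finite limits, and contains the representables.

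Given a lex $M\colon D\to\mathsf T^{\mathcal H}C$, use (D) to choose $p\colon PC\to PD$ with $p^*y\cong M$. By Lemma 2(b), $p$ preserves right Kan extensions along members of $\mathcal H$. Hence so does the composite $Xp=p^*X$, for every $X\in\mathsf T^{\mathcal H}D$. Thus $p^*$ restricts to a functor $M^\#\colon\mathsf T^{\mathcal H}D\to\mathsf T^{\mathcal H}C$.

The functors $M^\#$, $\mathrm{id}$ and $N^\#M^\#$ are all restrictions of lex cocontinuous functors to full subcategories. So Lemma 1 gives (K1), (K2) and (K3). This structure is the restriction of that of $P$, so the inclusions are pseudonatural. ∎

**Proposition 4** (compare [6]). *Every topos $\mathcal E$ is an algebra for every doctrine $\mathsf T$. That is, for each lex $G\colon C\to\mathcal E$, the extension $\operatorname{lan}_\eta G$ exists, has invertible unit, and preserves each extension $M^\#\colon\mathsf TD\to\mathsf TC$.*

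*Proof.* By (D) we may take $G=x^*y$. Then $\operatorname{lan}_\eta G=(x^*|,\mathrm{id})$ by Lemma 1. It suffices to show that $M^\#\cong L|$ for some lex cocontinuous $L\colon PD\to PC$, since Lemma 1 then applies to $x^*L$.

Choose a small full subcategory $B\subseteq\mathsf TC$ that is closed under finite limits and contains the images of $\eta$ and $M$. Let $j\colon C\to B$ and $u\colon D\to B$ be the corestrictions of $\eta$ and $M$. The functor $L=j^*u_!$ is lex and cocontinuous, and the Yoneda lemma gives $M\cong Ly$. Transpose this isomorphism to a transformation $j_!M\Rightarrow u_!y$.

By pseudonaturality, $j_!$ and $u_!$ restrict, up to isomorphism, to $\mathsf Tj$ and $\mathsf Tu$. So by (K3) our transformation extends to $j_!M^\#\Rightarrow u_!|$. Transposing back gives $\rho\colon M^\#\Rightarrow L|$, which is invertible on representables.

By Lemma 1, $(\rho\eta)^{-1}$ extends to $\sigma\colon L|\Rightarrow M^\#$. The composites $\rho\sigma$ and $\sigma\rho$ are identities on representables. Since $L|$ and $M^\#$ are left Kan extensions along $\eta$, both composites are identities. ∎

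## 5. Remarks

**Why smallness was needed before.** Suppose $\mathsf TC$ is small. The embedding $p\colon PC\to P(\mathsf TC)$ used in [3] corresponds under (D) to the inclusion $\mathsf TC\hookrightarrow PC$. By Lemma 2(b), it preserves $\operatorname{ran}_fx$ exactly when condition (2) holds. This recovers [3, Proposition 2.2.5]. Smallness is needed to form the topos $P(\mathsf TC)$, but not to state or use (2).

**The unbounded theorem covers new cases.** In [1], geometric logic itself is the class $\mathcal H_{\mathrm{eth}}$ of morphisms with cocontinuous direct image. Lemma 1 gives $\mathcal H_{\mathrm{eth}}\subseteq\mathcal H_P$, so $(*)$ gives $\mathsf T^{\mathcal H_{\mathrm{eth}}}=P$. Since $P1=\mathsf{Set}$ is not small, neither $\mathcal H_{\mathrm{eth}}$ nor $P$ is bounded.

**On the definition of boundedness.** The requirement that each $\mathsf TC$ be small follows from the boundedness of $\mathcal H_{\mathsf T}$, because $(*)$ gives $\mathsf TC\subseteq\mathsf{Syn}^{\mathcal H_{\mathsf T}}(PC)$.

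In [3], boundedness of a logic is also phrased with all targets $PD$ in place of $\mathsf{Set}[\mathbb O]$. The two forms agree by Lemma 2. Indeed, the morphisms $\mathcal Z\to PD$ that preserve right Kan extensions along $\mathcal H$ correspond to the lex functors $D\to\mathcal Z$ with values in $\mathsf{Syn}^{\mathcal H}(\mathcal Z)$. These form a small category whenever $\mathsf{Syn}^{\mathcal H}(\mathcal Z)$ is small.
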